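# A short proof of dynamical localization for random scattering quantum walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Joye, Schaefer and Warzel proved dynamical localization for scattering quantum walks on graphs of bounded degree, with one random phase per vertex and scattering matrices close to the identity. We give a self-contained proof of about two pages. It uses the resolvent identity, the mean value property of analytic functions, and the Poisson kernel. It gives explicit constants, and needs the scattering matrices only to be close to diagonal.

## 1. Introduction

### 1.1 The model

Let $V$ be the vertex set of a graph whose degrees are at most $d$. We assume the graph is connected, since the walk does not couple different components. The Hilbert space $\mathcal H$ has an orthonormal basis of directed edges $|xy\rangle$, $x\sim y$, where $|xy\rangle$ points from $y$ to $x$. Let $P_x$ be the orthogonal projection onto
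$$\mathcal H_x=\operatorname{span}\{|xy\rangle : y\sim x\},\qquad\text{so that}\quad \mathcal H=\bigoplus_{x\in V}\mathcal H_x .$$
Inner products are linear in the second argument. We write $m$ for normalized arc length on the unit circle $\mathbb T$.

Each vertex $x$ carries a deterministic unitary matrix $S(x)=(S_{yw}(x))_{y,w\sim x}$ and a random phase $\zeta_x=e^{i\omega_x}$. The *random scattering quantum walk* is the unitary operator
$$U|xw\rangle=\zeta_x\sum_{y\sim x}S_{yw}(x)\,|yx\rangle .$$
Thus $U=U_0\sum_x\zeta_xP_x$, where $U_0$ is the walk with all phases equal to $1$.

We assume that the $\zeta_x$ are independent, and that each has a density at most $\rho$ with respect to $m$. If the $\omega_x$ are i.i.d. with bounded density $\tau$, one may take $\rho=2\pi\|\tau\|_\infty$.

### 1.2 Previous results

The fractional moment method of Aizenman and Molchanov [1] was adapted to unitary operators by Joye [8]. Hamza, Joye and Stolz [6] showed that it yields dynamical localization when every basis vector has its own independent phase. Localization at strong disorder was then proved for coined walks on cubic lattices [9], trees [5] and the hexagonal lattice [11]. For the model above, the best known result is the following.

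**Theorem (Joye–Schaefer–Warzel [10, Theorem 2]).** *Let the phases be i.i.d. with bounded density. For every $g>0$ there are $\varphi,c>0$ such that, if $\sup_x\|S(x)-1\|_{HS}\le\varphi$, then*
$$\mathbb E\,\sup_{n\in\mathbb Z}\big|\langle xy|\,U^n\,1_I(U)\,|x'y'\rangle\big|\le c\,e^{-g\operatorname{dist}(x,x')}$$
*for all directed edges and all Borel sets $I\subset\mathbb T$.*

To my knowledge, the proof in [10] is the only one in the literature. It has four parts:

1. a fractional moment bound based on dissipative operators, and a separate spectral averaging bound (Theorems 3 and 4 there);
2. a spectral gap estimate and an initial finite-volume estimate (Propositions 2 and 3);
3. a double geometric resolvent expansion, two resampling arguments and an iteration (Proposition 4, Appendix A and Theorem 5);
4. a passage to the dynamics through unitary finite-volume approximations and interpolated eigenfunction correlators (Proposition 1 and Theorem 1).

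The last part was developed because each phase multiplies a whole block, so the rank-one second moment estimate of [6] does not apply.

### 1.3 What is new

Define the largest transmission amplitude
$$\varepsilon=\sup_{x\in V}\ \max_{w\sim x}\Big(\sum_{y\sim x,\ y\neq w}|S_{yw}(x)|^2\Big)^{1/2}.$$

**Theorem A.** *Let $g>0$ and $0<s<1$, and put $K=4\rho/\cos(\pi s/2)$. Suppose that*
$$K\,d\,e^{2g}\,\varepsilon^s\le\tfrac12. \tag{1}$$
*Then for all $x,x'\in V$ and all unit vectors $f\in\mathcal H_x$, $f'\in\mathcal H_{x'}$,*
$$\mathbb E\,\sup_{|F|\le1}|\langle f,F(U)f'\rangle|\le\rho\,(1+4de^{2g})\,e^{-g\operatorname{dist}(x,x')},$$
*where the supremum is over Borel functions on $\mathbb T$.*

This contains the theorem of [10] in full. Indeed, $\varepsilon\le\sup_x\|S(x)-1\|_{HS}$. Taking $s=\frac12$ and $F(\lambda)=\lambda^n1_I(\lambda)$ therefore gives that theorem with
$$\varphi=\frac{1}{128\,\rho^2d^2e^{4g}},\qquad c=\rho\,(1+4de^{2g}).$$

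The main contribution is the proof, which is complete in Section 2. It rests on three observations.

* **Setting a phase to zero makes its vertex absorbing.** The resolvent is analytic in $\zeta_x$ on the unit disc, and acts trivially on $\mathcal H_x$ at $\zeta_x=0$. The mean value property then gives both a priori bounds. This replaces part 1.
* **A walker that comes from an absorbing vertex is absorbed if it is reflected.** Only a component of size $\varepsilon$ survives. An induction that makes one vertex absorbing at a time therefore gains a factor $\varepsilon^s$ at each step. This replaces parts 2 and 3.
* **The second moment estimate does not need rank one.** It suffices to apply $t^2\le t^s$ to the ratio $t=\|P_v\psi\|/\|\psi\|\le1$. Together with the Poisson formula, this replaces part 4.

Several ingredients are classical, although we prove what we use. Lemma 1 consists of spectral averaging and the standard proof of Kolmogorov's inequality (see [3, Chapter 3]). Removing one site at a time is the self-avoiding walk method for the Anderson model [7, 12, 13]. Resolvents of absorbed quantum walks appear in the theory of quantum recurrence [2]. The route from fractional moments to dynamics through second moments is due to Graf [4], and its unitary version with the Poisson kernel is from [6].

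Section 3 contains complements that are not used in the proof.

## 2. Proof of Theorem A

Fix $|z|<1$. All bounds below are uniform in $z$. For $\Lambda\subset V$, put $P_\Lambda=\sum_{x\in\Lambda}P_x$ and
$$G_\Lambda=(1-zUP_\Lambda)^{-1}=\sum_{n\ge0}z^n(UP_\Lambda)^n,\qquad G=G_V. \tag{2}$$
This is the resolvent of the walk absorbed outside $\Lambda$. If $x\notin\Lambda$, then $G_\Lambda$ does not depend on $\zeta_x$, and $G_\Lambda f=f$ for $f\in\mathcal H_x$.

For $x\in\Lambda$, the resolvent identity reads
$$G_\Lambda=G_{\Lambda\setminus x}+z\,G_{\Lambda\setminus x}UP_xG_\Lambda. \tag{3}$$
For a given $x$, the vectors $a_y=U_0^*|yx\rangle$, $y\sim x$, form a deterministic orthonormal basis of $\mathcal H_x$, and $Ua_y=\zeta_x|yx\rangle$. Hence (3) gives
$$G_\Lambda f=f+z\zeta_x\sum_{y\sim x}\langle a_y,G_\Lambda f\rangle\;G_{\Lambda\setminus x}|yx\rangle\qquad(x\in\Lambda,\ f\in\mathcal H_x). \tag{4}$$

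### Step 1. Averaging over one phase

Let $\mathbb E_x$ denote the expectation over $\zeta_x$, with all other phases fixed.

**Lemma 1.** *For $x\in\Lambda$ and deterministic $f,a,b\in\mathcal H_x$,*
$$(1-|z|^2)\,\mathbb E_x\|G_\Lambda f\|^2\le\rho\|f\|^2, \tag{5}$$
$$\mathbb E_x|\langle a,G_\Lambda b\rangle|^s\le K\|a\|^s\|b\|^s. \tag{6}$$

*Proof.* Assume $f\ne0$, and let $\zeta_x$ range over the closed unit disc. Then $UP_\Lambda$ remains a contraction. By (2), the function $h(\zeta_x)=\langle f,G_\Lambda f\rangle$ is analytic in the disc and continuous on its closure, and $h(0)=\|f\|^2$.

The vector $\psi=G_\Lambda f$ satisfies $\|\psi-f\|=\|zUP_\Lambda\psi\|\le|z|\|\psi\|$. Therefore
$$2\operatorname{Re}h=\|f\|^2+\|\psi\|^2-\|\psi-f\|^2\ \ge\ \|f\|^2+(1-|z|^2)\|\psi\|^2. \tag{7}$$
By the mean value property, the left side has $m$-average $2\|f\|^2$. Since the law of $\zeta_x$ is at most $\rho\,m$, this proves (5).

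By (7), $\operatorname{Re}h>0$. So the principal power $h^s$ is analytic, and $\cos(\pi s/2)|h|^s\le\operatorname{Re}(h^s)$. The mean value property for $h^s$ gives
$$\mathbb E_x|\langle f,G_\Lambda f\rangle|^s\le\tfrac K4\|f\|^{2s}.$$
To obtain (6), we may take $\|a\|=\|b\|=1$. By polarization,
$$\langle a,G_\Lambda b\rangle=\sum_{k=0}^3i^k\langle f_k,G_\Lambda f_k\rangle,\qquad f_k=\tfrac12(b+i^ka),\quad\|f_k\|\le1.$$
Now use the subadditivity of $t\mapsto t^s$. ∎

### Step 2. Decay of fractional moments

Put $\kappa=e^{2g}$, and define, with values in $[0,\infty]$,
$$N_x(\psi)=\sum_{v\in V}\kappa^{\operatorname{dist}(v,x)}\|P_v\psi\|^s,\qquad M_x(\psi)=\sum_{v\in V}\kappa^{\operatorname{dist}(v,x)}\|P_v\psi\|^2 .$$
The functional $N_x$ is subadditive, satisfies $N_x(t\psi)=|t|^sN_x(\psi)$, and obeys $N_w\le\kappa N_x$ when $w\sim x$.

**Lemma 2.** *If $w\sim x$ and $w\notin\Lambda$, then $\mathbb E\,N_w(G_\Lambda|xw\rangle)\le4\kappa$.*

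*Proof.* For finite $\Lambda$ we use induction on $|\Lambda|$, for all pairs $(x,w)$ at once. If $x\notin\Lambda$, then $G_\Lambda|xw\rangle=|xw\rangle$ and the left side equals $\kappa$. In particular, this covers $\Lambda=\emptyset$.

Let $x\in\Lambda$. Split $|xw\rangle$ into the part that will be reflected and the part that will be transmitted:
$$|xw\rangle=S_{ww}(x)\,a_w+b,\qquad b=\sum_{y\sim x,\ y\ne w}S_{yw}(x)\,a_y\in\mathcal H_x,\qquad\|b\|\le\varepsilon .$$
We have $Ua_w=\zeta_x|wx\rangle\in\mathcal H_w$ and $w\notin\Lambda$. So the series (2) applied to $a_w$ stops after two terms:
$$G_\Lambda a_w=a_w+z\zeta_x|wx\rangle .$$
Combining this with (4) for $f=b$ gives
$$G_\Lambda|xw\rangle=|xw\rangle+z\zeta_xS_{ww}(x)|wx\rangle+z\zeta_x\sum_{y\sim x}\langle a_y,G_\Lambda b\rangle\;G_{\Lambda\setminus x}|yx\rangle .$$
Hence
$$N_w(G_\Lambda|xw\rangle)\le\kappa+1+\kappa\sum_{y\sim x}|\langle a_y,G_\Lambda b\rangle|^s\;N_x(G_{\Lambda\setminus x}|yx\rangle).$$
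In each summand, the first factor has $\mathbb E_x$-average at most $K\varepsilon^s$, by (6). The second factor does not depend on $\zeta_x$. Its expectation is at most $4\kappa$ by the induction hypothesis, which applies because $x\notin\Lambda\setminus x$. Using (1), we conclude that
$$\mathbb E\,N_w(G_\Lambda|xw\rangle)\le\kappa+1+(\kappa dK\varepsilon^s)\,4\kappa\le4\kappa .$$

For infinite $\Lambda$, take finite sets $\Lambda_k\uparrow\Lambda$. Then $G_{\Lambda_k}\to G_\Lambda$ strongly by (2), and Fatou's lemma gives the claim. ∎

### Step 3. Decay of second moments

**Lemma 3.** *For every unit vector $f\in\mathcal H_x$, we have $(1-|z|^2)\,\mathbb E\,M_x(Gf)\le\rho(1+4d\kappa)$.*

*Proof.* Let $\psi=Gf\neq0$ and $\phi_y=G_{V\setminus x}|yx\rangle$. For $v\ne x$, apply $P_v$ to (4) with $\Lambda=V$. Since $|\langle a_y,\psi\rangle|\le\|\psi\|$, we get
$$t:=\frac{\|P_v\psi\|}{\|\psi\|}\le\sum_{y\sim x}\|P_v\phi_y\| .$$
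As $t\le1$, it follows that $t^2\le t^s\le\sum_{y\sim x}\|P_v\phi_y\|^s$. Multiply by $\kappa^{\operatorname{dist}(v,x)}\|\psi\|^2$, sum over $v\neq x$, and add the term $v=x$:
$$M_x(\psi)\le\|\psi\|^2\Big(1+\sum_{y\sim x}N_x(\phi_y)\Big).$$
The bracket does not depend on $\zeta_x$. Average over $\zeta_x$ using (5), and then over the other phases using Lemma 2. ∎

### Step 4. Conclusion

Let $\mu$ be the complex spectral measure defined by $\langle f,F(U)f'\rangle=\int F\,d\mu$. The supremum in Theorem A is its total variation $\|\mu\|$. This is a random variable, because a countable family of continuous $F$ suffices to compute it.

For $0<r<1$ and $\xi\in\mathbb T$, take $z=r\bar\xi$. By the spectral theorem, the Poisson integral of $\mu$ is
$$p_r(\xi)=\int\frac{1-r^2}{|1-r\bar\xi\lambda|^2}\,d\mu(\lambda)=(1-r^2)\,\langle Gf,Gf'\rangle .$$
For continuous $F$ we have $\int Fp_r\,dm\to\int F\,d\mu$ as $r\uparrow1$. Hence, along any fixed sequence $r\uparrow1$,
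$$\|\mu\|\le\liminf_{r\uparrow1}\int|p_r|\,dm. \tag{8}$$
Since $\operatorname{dist}(x,x')\le\operatorname{dist}(v,x)+\operatorname{dist}(v,x')$ for every $v$,
$$e^{g\operatorname{dist}(x,x')}|\langle Gf,Gf'\rangle|\le\sum_ve^{g\operatorname{dist}(v,x)}\|P_vGf\|\;e^{g\operatorname{dist}(v,x')}\|P_vGf'\|\le\frac{M_x(Gf)+M_{x'}(Gf')}2 .$$
Lemma 3 therefore gives
$$\mathbb E|p_r(\xi)|\le\rho(1+4d\kappa)\,e^{-g\operatorname{dist}(x,x')}\qquad\text{for all }r\text{ and }\xi .$$
Take expectations in (8), and apply Fatou's lemma and Tonelli's theorem. This proves Theorem A. ∎

## 3. Complements

### 3.1 The size of the threshold

One can optimize over $s$ as in [12]. For $0<\varepsilon<1/e$, take $s=1-1/\log(1/\varepsilon)$. Then $\varepsilon^s=e\varepsilon$ and $\cos(\pi s/2)\ge1-s$. So (1) holds as soon as
$$8e\,\rho\,d\,e^{2g}\,\varepsilon\log(1/\varepsilon)\le1 .$$
For large $\rho d$, dynamical localization thus holds for $\varepsilon$ up to a constant times $1/(\rho d\log(\rho d))$. This has the same form as Anderson's large disorder criterion, proved for the self-adjoint model in [12].

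### 3.2 Fractional moments control second moments in any rank

Step 3 does not depend on the graph structure. It gives the following version of the second moment estimate of [4, 6], with a constant independent of the rank.

**Proposition B.** *Let $\mathcal H=\bigoplus_{x\in V}\mathcal H_x$ be any orthogonal decomposition of a separable Hilbert space, and let $U_0$ be any deterministic unitary. Put $U=U_0\sum_x\zeta_xP_x$, with phases as in §1.1, and $G=(1-zU)^{-1}$. For $|z|<1$, $0<s<1$, $v\ne x$ and every unit vector $f\in\mathcal H_x$,*
$$(1-|z|^2)\,\mathbb E\|P_vGf\|^2\le2^s\rho\;\mathbb E\|P_vGP_x\|^s .$$

*Proof.* The proofs of (3), (5) and (7) apply unchanged. Let $\Gamma=P_xGP_x$, viewed as an operator on $\mathcal H_x$. Let $Y=zP_vG_{V\setminus x}U_0P_x$, which does not depend on $\zeta_x$. By (3),
$$P_vGP_x=\zeta_xY\Gamma .$$
Hence $\|P_vGf\|^2\le\min(1,\|Y\|)^2\|Gf\|^2\le\|Y\|^s\|Gf\|^2$. By (5), the left side of the claim is at most $\rho\,\mathbb E\|Y\|^s$.

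By (7), $\operatorname{Re}\Gamma\ge\frac12$. So $\Gamma$ is invertible with $\|\Gamma^{-1}\|\le2$, and $\|Y\|\le2\|P_vGP_x\|$. ∎

### 3.3 The eigenfunction correlator inequality of [10]

Our proof bypasses the abstract inequality [10, Theorem 1]. Since that inequality is of independent interest, we include a short proof of it too. We keep the two main steps of [10], the eigenvalue equation and Hölder's inequality. The regularization used there turns out to be unnecessary, and so does the hypothesis of bounded fractional moments.

Let $E$ be a finite set, identified with the standard basis of $\ell^2(E)$. Let $B\subset E$, $k\in B$ and $j\in B^c$. Let $U$, $U^B$ and $U^{B^c}$ be random unitaries on $\ell^2(E)$, $\ell^2(B)$ and $\ell^2(B^c)$, with $U^B$ measurable with respect to a σ-algebra $\mathcal B$. Write $\Pi_\lambda$ for the eigenprojections of $U$, and put
$$T=U-U^B\oplus U^{B^c},\qquad t_{k'j'}=\sup_\omega|\langle k',Tj'\rangle|,\qquad R_{k'}(z)=\langle k,(U^B-z)^{-1}k'\rangle .$$

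**Proposition C.** *Suppose that for each $|z|<1$, almost surely,*
$$\mathbb E\big[\operatorname{Re}\langle j,(U+z)(U-z)^{-1}j\rangle\,\big|\,\mathcal B\big]\le C_W .$$
*Let $0<\beta<s<1$ with $\beta\le2(1-\beta/s)$, and let $I\subset\mathbb T$ be a Borel set. Then*
$$\mathbb E\sum_{\lambda\in I}\langle j,\Pi_\lambda j\rangle^{1-\beta}|\langle j,\Pi_\lambda k\rangle|^\beta\le C_W^{\beta/s}\sum_{k'\in B,\ j'\in E}t_{k'j'}^\beta\ \sup_{0<\delta<1}\Big(\int_I\mathbb E|R_{k'}(\delta\xi)|^s\,dm(\xi)\Big)^{\beta/s}.$$

*Proof.* Enlarge the probability space by choosing an eigenvalue $\lambda$ of $U$ with conditional probability $\langle j,\Pi_\lambda j\rangle$. Put $\psi=\Pi_\lambda j/\langle j,\Pi_\lambda j\rangle$. The left side equals $\mathbb E[1_I(\lambda)|\psi(k)|^\beta]$. By Cauchy–Schwarz,
$$\mathbb E|\psi(j')|^2\le\mathbb E\sum_{\lambda'}\langle j',\Pi_{\lambda'}j'\rangle=1\qquad(j'\in E).$$

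The hypothesis says that the conditional law of $\lambda$ given $\mathcal B$ has Poisson integral at most $C_W$. By continuity, this holds almost surely for all $z$ simultaneously. So that conditional law is at most $C_W\,m$. In particular, $\lambda$ is almost surely not an eigenvalue of $U^B$. Restricting $U\psi=\lambda\psi$ to $B$ then gives
$$\psi(k)=-\sum_{k'\in B,\ j'\in E}R_{k'}(\lambda)\,\langle k',Tj'\rangle\,\psi(j'). \tag{9}$$
Apply Hölder's inequality with exponents $s/\beta$ and $(1-\beta/s)^{-1}$. Since $\beta/(1-\beta/s)\le2$, the factor containing $\psi(j')$ is at most $1$. Thus
$$\mathbb E\big[1_I(\lambda)|R_{k'}(\lambda)\psi(j')|^\beta\big]\le\big(\mathbb E[1_I(\lambda)|R_{k'}(\lambda)|^s]\big)^{\beta/s}\le\Big(C_W\,\mathbb E\int_I|R_{k'}(\xi)|^s\,dm(\xi)\Big)^{\beta/s}.$$
By Fatou's lemma, the last expectation is at most $\sup_\delta\int_I\mathbb E|R_{k'}(\delta\xi)|^s\,dm(\xi)$. The claim follows from (9) and the subadditivity of $t\mapsto t^\beta$. ∎
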